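\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Dist}{\mathit{Dist}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\hopset}{\textsc{Generalized $\beta$-Hopset}}

\title{Elementary Approximation Algorithms for Optimal Hopsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{hopset} is a set of edges added to a graph so that prescribed pairs of vertices are joined by short paths with at most $\beta$ edges. Dinitz, Koranteng, and Nazari gave a randomized $\Ot(n^{4/5+\epsilon})$-approximation for the smallest hopset of a directed graph, with arbitrary demand pairs and distance bounds. Their proof combines junction trees, a linear program with two nested separation oracles, randomized rounding, and an existential bound.

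We give a self-contained proof, about a page long, whose only tool is the greedy algorithm for hitting set. The resulting algorithm is deterministic, has ratio $O(n^{4/5}\log n)$, and does not need polynomially bounded edge lengths. A short additional argument recovers their hopbound-dependent trade-offs and improves the general ratio to $O(n^{3/4}\log^2 n)$.
\end{abstract}

\section{Introduction}

A hopset for a graph $G$ is a set $H$ of new edges, each as long as the distance between its endpoints, such that $G\cup H$ contains approximately shortest paths with few edges. The number of edges allowed on a path is the \emph{hopbound} $\beta$, and the allowed multiplicative error is the \emph{stretch}. Cohen~\cite{Coh00} defined hopsets in order to compute shortest paths in parallel, and most later work asks how large they must be in the worst case.

Dinitz, Koranteng, and Nazari~\cite{DKN25} asked instead for the smallest hopset of a given graph. In their problem, \hopset{} (Definition~\ref{def:problem}), the input lists demand pairs, each with its own distance bound. Their main algorithmic theorem is a randomized polynomial-time $\Ot(n^{4/5+\epsilon})$-approximation for directed graphs, for every hopbound and every constant $\epsilon>0$. The purpose of this paper is to give an elementary proof of that theorem.

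\subsection{Our Results and Techniques}

We prove the theorem in a slightly stronger form.

\begin{theorem}\label{thm:main}
Directed \hopset{} has a deterministic polynomial-time $O(n^{4/5}\log n)$-approximation.
\end{theorem}

The whole proof is Lemma~\ref{lem:greedy} and Section~\ref{sec:general}. The paper~\cite{DKN25} also gives better ratios for particular ranges of hopbound and stretch. Section~\ref{sec:refined}, which is not needed for Theorem~\ref{thm:main}, recovers these (see Table~\ref{tab:results}). For directed graphs it gives the following.

\begin{theorem}\label{thm:refined}
Directed \hopset{} has a deterministic polynomial-time approximation with ratio
\[
O\Bigl(\min\bigl\{\beta^{1/3}n^{2/3}\log^2 n,\ (n/\beta)\log n\bigr\}\Bigr),
\]
which is $O(n^{3/4}\log^2 n)$ for every $\beta$.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
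\hline
\textbf{Graph} & \textbf{Stretch} & \textbf{Ratio in \cite{DKN25}} & \textbf{Ratio here} & \textbf{Where}\\ \hline
Directed & Individual & $\Ot(n^{4/5+\epsilon})$ & $O(n^{4/5}\log n)$ & Thm.~\ref{thm:main}\\ \hline
Directed & Individual & $\Ot(\beta^{1/3}n^{2/3+\epsilon})$ & $O(\beta^{1/3}n^{2/3}\log^2 n)$ & Thm.~\ref{thm:refined}\\ \hline
Directed & Individual & $\Ot(n^{1+\epsilon}/\sqrt{\beta})$ & $O((n/\beta)\log n)$ & Thm.~\ref{thm:refined}\\ \hline
Directed & $1+\delta$ & $\Ot(n^{3/4+\epsilon}\delta^{-1/4})$ & $O(n^{3/4}\log^2 n)$ & Thm.~\ref{thm:refined}\\ \hline
Undirected & $1+\delta$ & $\Ot(\sqrt{\beta}\,n^{\frac12+\frac1{2\eta}+\epsilon})$ & $O(n^{\frac12+\frac1{2\eta}}\sqrt{\log n})$ & Sec.~\ref{sec:existential}\\ \hline
Undirected & $2q-1$ & $\Ot(\sqrt{q\beta}\,n^{\frac12+\frac1{2q}+\epsilon})$ & $O(n^{\frac12+\frac1{2q}}\sqrt{q\log n})$ & Sec.~\ref{sec:existential}\\ \hline
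\end{tabular}
\caption{``Individual'' means that each demand has its own distance bound. In~\cite{DKN25}, each row after the first is stated for a restricted range of $\beta$. In the fifth row, both ratios rest on a construction of hopsets of size $O(n^{1+1/\eta})$ for the given hopbound and stretch.}
\label{tab:results}
\end{table}

We do not revisit the hardness theorem of~\cite{DKN25} or its logarithmic approximation for $\beta=2$. We also neither use nor reprove its intermediate ratio $O(n\log n/\sqrt{\opt})$.

\paragraph{Technical Overview.}
The proof in~\cite{DKN25} balances three algorithms. For small $\opt$, it passes to a layered graph and calls the minimum-density junction tree algorithm of~\cite{GKL23}. For large $\opt$, it splits the demands into \emph{thick} and \emph{thin} ones and samples stars for the former. For the latter it solves an exponential-size LP, using an FPTAS for a constrained path problem, and analyzes the rounding by counting minimal cuts. For large $\beta$, it uses a worst-case construction. Two observations let us drop everything except the stars.

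First, \emph{one new edge per demand is enough, at the price of squaring the optimum}. On any path, the portion from the first new edge through the last can be replaced by a single edge. For an optimal solution there are at most $\opt^2$ possible replacements. Finding a small solution that uses one new edge per demand is a hitting set problem, so the greedy algorithm returns $O(\opt^2\log n)$ edges. The junction tree bound was $\Ot(\beta n^\epsilon\opt^2)$. With the factor $\beta$ gone, no algorithm for large $\beta$ is needed.

Second, \emph{we can now afford to be wasteful on thin demands}. Fewer than $k$ vertices are relevant to such a demand. If it is not yet satisfied, we buy all edges between these vertices. This costs at most $k^2$ and captures an edge of the optimal solution that we did not have, so it happens at most $\opt$ times. Taking $k\approx n^{2/5}$ gives the exponent $4/5$.

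\subsection{Related Work}

The closest work is~\cite{DKN25}. We keep its plan of balancing an algorithm for small $\opt$ against one for large $\opt$, and Lemma~\ref{lem:thick} is a deterministic version of its star sampling. The thick/thin split is standard for directed spanners~\cite{BGJRW12,DK11,BBMRY13}. Grigorescu, Kumar, and Lin~\cite{GKL24} rederive the junction tree bound of~\cite{DKN25} within a more general junction tree framework. Chalermsook, Jiang, Mukhopadhyay, and Nanongkai~\cite{CJMN25} study bicriteria approximation of shortcut sets.

Classifying paths by where they first and last meet an optimal set of added edges is a known device for dilation problems in undirected metric graphs. See Gudmundsson and Wong~\cite{GW21}, Buchin et al.~\cite{BBGW24}, and especially Har-Peled and Robson~\cite{HR25}, who use the quadratic number of classes to analyze a greedy algorithm. Our first observation applies this device to hopsets. The charging in the second is the classical one for hitting sets of bounded size~\cite{BE81}.

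The weight doubling in Section~\ref{sec:doubling} follows Clarkson~\cite{Cla95} and Br\"onnimann and Goodrich~\cite{BG95}. Alon et al.~\cite{AAABN06} apply multiplicative updates to cuts in network design, and the cuts we use are analogues of the antispanners of~\cite{BBMRY13}. The size bound in Lemma~\ref{lem:large} is folklore, going back to~\cite{UY91}; other greedy algorithms attaining it appear in~\cite{BRR10,BBBDFN25}.

\section{Preliminaries}

Let $G=(V,E)$ be a directed graph with $n$ vertices, nonnegative integer edge lengths written in binary, and distance function $d$. As in~\cite{DKN25}, every input edge is assumed to be a shortest path between its endpoints. The \emph{weighted transitive closure} has edge set $E_M=\{(u,v):u\neq v,\ d(u,v)<\infty\}$, where $(u,v)$ has length $d(u,v)$. Let $\Et=E_M\setminus E$.

\begin{definition}[\hopset~\cite{DKN25}]\label{def:problem}
The input consists of $G$, an integer $\beta\ge1$, demands $\mathcal D\subseteq V\times V$, and a finite bound $\Dist(s,t)\ge d(s,t)$ for each demand. An $s$--$t$ path in $E_M$ is \emph{valid} if it has at most $\beta$ edges and length at most $\Dist(s,t)$. A set $H\subseteq\Et$ \emph{settles} $(s,t)$ if $E\cup H$ contains a valid $s$--$t$ path, and $H$ is \emph{feasible} if it settles all demands. The goal is a feasible set of minimum size.
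\end{definition}

Fix an optimal solution $H^*$ and let $\opt=|H^*|$. Removing a cycle from a walk increases neither its length nor its number of edges. We may therefore allow valid paths to repeat vertices, or take them to be simple, as convenient.

We delete all demands settled by $\emptyset$, and return $\emptyset$ if none remain. If $\beta=1$, each remaining demand $(s,t)$ forces the edge $(s,t)$, and these edges form an optimal solution. So from now on \emph{no demand is settled by $\emptyset$}, $\opt\ge1$, and $\beta\ge2$. Also $\beta<n$, since otherwise shortest paths in $G$ would be valid. Whether a given set settles a demand can be tested with $\beta$ rounds of Bellman--Ford.

Our one tool is the standard bound for greedy hitting set~\cite{Lov75}. For weights $x$ we write $x(S)=\sum_{u\in S}x_u$.

\begin{lemma}\label{lem:greedy}
Let $S_1,\dots,S_m$ be subsets of a finite set $U$, and suppose some nonnegative weights $x$ satisfy $x(S_i)\ge1$ for all $i$. Repeatedly choosing an element that lies in the most sets not yet hit gives a hitting set of size at most $(1+\ln m)\,x(U)$.
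\end{lemma}
\begin{proof}
If $r$ sets are not yet hit, their weights sum to at least $r$, so some element lies in at least $r/x(U)$ of them. Hence at most $me^{-j/x(U)}$ sets remain after $j$ steps. This is less than $1$ once $j>x(U)\ln m$, and $x(U)\ge1$.
\end{proof}

Note that the algorithm does not need to know $x$.

\section{Approximation for General Hopbounds}\label{sec:general}

We give two algorithms and return the smaller output. The first is good when $\opt$ is small and the second when it is large.

\subsection{Single-Edge Algorithm}\label{sec:single}

\begin{lemma}\label{lem:single}
A feasible set of size $O(\opt^2\log n)$ can be found in polynomial time.
\end{lemma}
\begin{proof}
For each demand compute
\[
A_{s,t}=\{e\in\Et:\{e\}\text{ settles }(s,t)\},
\]
and return a greedy hitting set for these at most $n^2$ sets. Any hitting set is feasible. By Lemma~\ref{lem:greedy} with $0/1$ weights, it suffices to exhibit a hitting set of size at most $\opt^2$. We claim that
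\[
K=\{(u,v)\in\Et: u\text{ is the tail of an edge of }H^*\text{ and }v\text{ is the head of an edge of }H^*\}
\]
is one. Take a demand $(s,t)$ and a simple valid path for it in $E\cup H^*$. The path uses $H^*$, since $\emptyset$ does not settle $(s,t)$. Let $u$ be the tail of its first edge in $H^*$, and $v$ the head of its last. Replace the subpath from $u$ to $v$ by the edge $(u,v)\in E_M$. This edge has length $d(u,v)$, so the path stays valid. All its other edges are now in $E$, and so $(u,v)\notin E$, again because $\emptyset$ does not settle $(s,t)$. Thus $(u,v)\in K\cap A_{s,t}$.
\end{proof}

\subsection{Star and Clique Algorithm}

For a demand $(s,t)$, let
\[
V^{s,t}=\{v\in V: d(s,v)+d(v,t)\le\Dist(s,t)\}.
\]
This set contains every vertex of every valid $s$--$t$ path. Given an integer $k\ge1$, call the demand \emph{thick} if $|V^{s,t}|\ge k$ and \emph{thin} otherwise.

\subsubsection{Stars for Thick Demands}

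\begin{lemma}\label{lem:thick}
A set of $O((n^2/k)\log n)$ edges settling all thick demands can be found in polynomial time.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:greedy}, with weight $1/k$ on each vertex, gives a set $R$ of $O((n/k)\log n)$ vertices that meets $V^{s,t}$ for every thick demand. Buy the at most $2n|R|$ edges of $\Et$ with an endpoint in $R$. If $r\in R\cap V^{s,t}$, then the path $s\to r\to t$ (a single edge if $r\in\{s,t\}$) is now present, and it is valid since $\beta\ge2$.
\end{proof}

\subsubsection{Cliques for Thin Demands}

\begin{lemma}\label{lem:thin}
A set of at most $k^2\opt$ edges settling all thin demands can be found in polynomial time.
\end{lemma}
\begin{proof}
Start with $H=\emptyset$. While some thin demand $(s,t)$ is not settled by $H$, add to $H$ all edges of $\Et$ with both endpoints in $V^{s,t}$. Each iteration adds at most $k^2$ edges.

At the start of an iteration, a valid $s$--$t$ path in $E\cup H^*$ must use an edge of $H^*\setminus H$, since $H$ does not settle $(s,t)$. Both endpoints of that edge lie in $V^{s,t}$, so the iteration adds it. Hence there are at most $\opt$ iterations.
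\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The set from Lemma~\ref{lem:single} is feasible, and so is the union of the sets from Lemmas~\ref{lem:thick} and~\ref{lem:thin}. Return the smaller of the two. Since $\min\{a,b+c\}\le\sqrt{ab}+c$ for $a,b,c\ge0$, its size is at most
\begin{equation}\label{eq:balance}
O\Bigl(\sqrt{\opt^2\log n\cdot(n^2/k)\log n}\Bigr)+k^2\opt
=O\Bigl(\frac{n\log n}{\sqrt k}+k^2\Bigr)\cdot\opt.
\end{equation}
With $k=\lceil n^{2/5}\rceil$ this is $O(n^{4/5}\log n)\cdot\opt$.
\end{proof}

\section{Approximations in Terms of Hopbound and Stretch}\label{sec:refined}

We now prove Theorem~\ref{thm:refined} and the remaining rows of Table~\ref{tab:results}. For small $\beta$ we treat thin demands more carefully. For large $\beta$ the single-edge algorithm suffices by itself.

\subsection{Weight-Doubling Algorithm for Thin Demands}\label{sec:doubling}

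The following bound replaces Lemma~\ref{lem:thin}.

\begin{theorem}\label{thm:doubling}
A set of $O(k\beta\log^2 n)\cdot\opt$ edges settling all thin demands can be found in deterministic polynomial time.
\end{theorem}

Add a loop of length $0$ at each vertex, and call the loops and the edges of $E$ \emph{free}. Free edges always have weight $x_e=1$. Edges of $\Et$ have positive weights $x_e$ that the algorithm will adjust. Let $\tau=1/(k\beta)$.

Given the weights and a thin demand $(s,t)$, we run a version of Bellman--Ford in which each label must be supported by edges of total weight at least $\tau$. Set $\lambda_0(s)=0$, and $\lambda_0(v)=\infty$ for all other $v\in V^{s,t}$. Then, for $h=1,\dots,\beta$ and each $v\in V^{s,t}$:
\begin{enumerate}
\item List the edges $(u,v)\in E_M$ with $u\in V^{s,t}$, together with the loop $(v,v)$, in nondecreasing order of the \emph{key} $\lambda_{h-1}(u)+d(u,v)$. Break ties in a fixed way.
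\item Let $B_{h,v}$ be the shortest prefix of the list with weight at least $\tau$. It exists because the loop has weight $1$. Let $\lambda_h(v)$ be the key of its last edge.
\end{enumerate}
Finally, let $C$ be the union, over all $h$ and $v$, of the set $B_{h,v}$ with its last edge removed. This is a union of at most $k\beta$ sets, each of weight less than $\tau$. Hence $x(C)<1$, and in particular $C\subseteq\Et$.

\begin{lemma}\label{lem:labels}
For any weights and any thin demand $(s,t)$, the following hold.
\begin{enumerate}[(a)]
\item If $\lambda_\beta(t)\le\Dist(s,t)$, then $(s,t)$ is settled by every $H\subseteq\Et$ that hits all those sets $B_{h,v}$ which contain no free edge.
\item If $\lambda_\beta(t)>\Dist(s,t)$, then $C$ contains an edge of $H^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We show by induction on $h$ that if $\lambda_h(v)<\infty$, then $E\cup H$ has an $s$--$v$ walk with at most $h$ edges and length at most $\lambda_h(v)$. This is clear for $h=0$. For $h\ge1$, some edge $(u,v)\in B_{h,v}$ is free or lies in $H$, and its key satisfies $\lambda_{h-1}(u)+d(u,v)\le\lambda_h(v)$. Take the walk to $u$ given by induction, and append $(u,v)$ unless it is the loop.

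(b) Pad a valid path in $E\cup H^*$ with loops to get a walk $s=v_0,v_1,\dots,v_\beta=t$ inside $V^{s,t}$. Suppose that $C\cap H^*=\emptyset$. Then no edge of the walk is in $C$. So in the list for $h$ and $v_h$, the edge $(v_{h-1},v_h)$ comes no earlier than the last edge of $B_{h,v_h}$, which gives
\[
\lambda_h(v_h)\le\lambda_{h-1}(v_{h-1})+d(v_{h-1},v_h).
\]
Chaining these inequalities from $\lambda_0(s)=0$ yields $\lambda_\beta(t)\le\Dist(s,t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Start with $x_e=1/n^2$ for all $e\in\Et$, so that $x(\Et)\le1$. While some thin demand has $\lambda_\beta(t)>\Dist(s,t)$, double the weights of the edges in its set $C$ and recompute the labels of all thin demands.

An edge is doubled only when its weight is below $1$, hence at most $L=\lceil2\log_2n\rceil$ times. By Lemma~\ref{lem:labels}(b), every round doubles an edge of $H^*$, so there are at most $L\cdot\opt$ rounds. Each round increases $x(\Et)$ by $x(C)<1$. At termination, therefore, $x(\Et)\le1+L\cdot\opt$.

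For the final weights, collect the sets $B_{h,v}$ that contain no free edge, over all thin demands, and return a greedy hitting set. By Lemma~\ref{lem:labels}(a) it settles all thin demands. There are at most $n^4$ sets, each of weight at least $\tau$. Lemma~\ref{lem:greedy} with weights $x/\tau$ bounds the size by $O(k\beta\,x(\Et)\log n)=O(k\beta\log^2n)\cdot\opt$.
\end{proof}

\subsection{Trade-Offs with Worst-Case Bounds}\label{sec:existential}

The single-edge algorithm turns any size bound into an approximation ratio.

\begin{corollary}\label{cor:tradeoff}
Given a feasible set of size at most $S$, an $O(\sqrt{S\log n})$-approximation can be found in polynomial time. This holds for both directed and undirected graphs.
\end{corollary}
\begin{proof}
Return the smaller of the given set and the set from Lemma~\ref{lem:single}. Its size is at most the geometric mean $O(\sqrt{S\cdot\opt^2\log n})$. To apply Lemma~\ref{lem:single} to an undirected graph, replace each edge by two opposite arcs. This at most doubles $\opt$, and forgetting the directions in the output gives a feasible undirected solution that is no larger.
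\end{proof}

For undirected graphs and any integer $q\ge1$, the construction of Thorup and Zwick~\cite{TZ05} gives, in expected polynomial time, a hopset with hopbound $2$, stretch $2q-1$, and $O(qn^{1+1/q})$ edges. Corollary~\ref{cor:tradeoff} then gives the last row of Table~\ref{tab:results}. Likewise, it gives the fifth row whenever a stretch-$(1+\delta)$ hopset with hopbound $\beta$ and size $O(n^{1+1/\eta})$ is available; in~\cite{DKN25} this hopset is taken from~\cite{EN19}.

For directed graphs, the single-edge algorithm supplies its own worst-case bound.

\begin{lemma}\label{lem:large}
The algorithm of Lemma~\ref{lem:single} returns $O((n^2/\beta^2)\log n)$ edges.
\end{lemma}
\begin{proof}
Let $v_0,\dots,v_p$ be a simple shortest path in $G$ for a demand $(s,t)$. Since $\emptyset$ does not settle the demand, $p>\beta$. For integers $i,j\ge0$ with $i+j<\beta$, replacing the subpath from $v_i$ to $v_{p-j}$ by one edge gives a valid path. That edge cannot be in $E$, so it lies in $A_{s,t}$. These edges are distinct, and so $|A_{s,t}|\ge\beta^2/2$. Apply Lemma~\ref{lem:greedy} with weight $2/\beta^2$ on every edge of $\Et$.
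\end{proof}

\subsection{Proof of Theorem~\ref{thm:refined}}

\begin{proof}
Using Theorem~\ref{thm:doubling} in place of Lemma~\ref{lem:thin} changes the ratio in~\eqref{eq:balance} to
\[
O\Bigl(\frac{n\log n}{\sqrt k}+k\beta\log^2n\Bigr).
\]
Since $\beta<n$, the choice $k=\lceil(n/\beta)^{2/3}\rceil$ makes this $O(\beta^{1/3}n^{2/3}\log^2n)$. Lemma~\ref{lem:large} and Corollary~\ref{cor:tradeoff} give the ratio $O((n/\beta)\log n)$, and we return the better solution. The first ratio is $O(n^{3/4}\log^2n)$ when $\beta\le n^{1/4}$, and the second is $O(n^{3/4}\log n)$ when $\beta\ge n^{1/4}$.
\end{proof}

\end{document}
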